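# A short proof of the Connelly–Gortler theorem on complete bipartite frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Gortler showed that universal rigidity of a complete bipartite framework is governed by whether a quadric separates its two parts. We reprove their necessary condition by writing down a flex, and their sufficient condition by expanding one sum of squares. The same two computations settle all degenerate configurations and give the polynomial-time test. They also determine the largest dimension of an equivalent framework and exactly which distances are forced. The geometric arguments use only linear algebra and hyperplane separation of finite sets.

## 1. Introduction

### Definitions

Let $V=P\sqcup Q$ be the vertex set of a complete bipartite graph. The letters $p,p'$ always denote vertices of $P$, and $q,q'$ vertices of $Q$. A *framework* is a family $x=(x_v)_{v\in V}$ of points of $\mathbb R^d$, not necessarily distinct. Write $\dim x$ for the dimension of its affine hull, and put $\hat x_v=(x_v,1)$.

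A framework $y$, in any dimension, is *equivalent* to $x$ if $|y_p-y_q|=|x_p-x_q|$ for all $p,q$. It is *congruent* to $x$ if all pairwise distances agree. We call $x$ *universally rigid* if every equivalent $y$ is congruent to it, and *dimensionally rigid* if every equivalent $y$ has $\dim y\le\dim x$.

A framework that affinely spans $\mathbb R^d$ is *super stable* if there are numbers $\omega_{pq}$ such that:

- **(S1)** $\sum_q\omega_{pq}(x_p-x_q)=0$ for each $p$, and $\sum_p\omega_{pq}(x_p-x_q)=0$ for each $q$;
- **(S2)** the form $\sum_{p,q}\omega_{pq}(z_p-z_q)^2$ on $\mathbb R^V$ is positive semidefinite of rank $|V|-d-1$;
- **(S3)** no nonzero symmetric matrix $B$ satisfies $(x_p-x_q)^TB(x_p-x_q)=0$ for all $p,q$.

For other frameworks this definition is applied inside the affine hull.

Let $(a_v)$ be a family of vectors indexed by a subset of $V$. Call it *separated* if some symmetric matrix $A$ satisfies
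$$a_p^TAa_p>0\ \text{ for all }p,\qquad a_q^TAa_q<0\ \text{ for all }q.$$
Thus $(\hat x_v)$ is separated exactly when a quadric strictly separates the two parts of $x$. A *balance* of $(a_v)$ is a family of weights $w_v\ge0$, not all zero, with
$$\sum_p w_p\,a_pa_p^T=\sum_q w_q\,a_qa_q^T. \tag{1}$$

Gordan's theorem [8] says that some linear functional is positive on each of finitely many given vectors if and only if no nontrivial nonnegative combination of them vanishes. Applied to the matrices $a_pa_p^T$ and $-a_qa_q^T$, it shows that **a family is separated if and only if it has no balance.**

### The known results

The main theorem of Connelly and Gortler [1] has a necessary half and a sufficient half. We follow the numbering of the arXiv version.

**Theorem A** ([1, Theorem 2.2]). *If $(\hat x_v)_{v\in V}$ is separated and $\dim x\le|V|-2$, then $x$ is neither dimensionally nor universally rigid.*

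**Theorem B** ([1, Theorem 4.4]). *If $(\hat x_v)_{v\in V}$ has a balance with all weights positive, then the two parts have the same affine hull, and $x$ is super stable and universally rigid.*

They deduce two converses to Theorem A under general position hypotheses [1, Corollaries 4.6 and 4.8]. For arbitrary rational $x$, they decide universal and dimensional rigidity in polynomial time [1, Theorem 8.1]. Jordán and Nguyen [7] had earlier treated frameworks in general position on the line.

The simplest proofs I know are the original ones. Gribling, de Laat and Laurent [6] adapt their technique to correlation matrices, and Connelly, Gortler and Theran [5] use the theorem as quoted. The original proofs run as follows.

- Theorem A is proved by contradiction from Alfakih's theorem [2] on the existence of a nonzero positive semidefinite stress matrix, which rests on semidefinite duality.
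- Theorem B uses two compatible singular value decompositions to reach a block normal form, followed by Connelly's theorem [4] that super stability implies universal rigidity.
- The algorithm also needs results on projection, sliding and coning, the projective invariance of dimensional rigidity, and the Asimow–Roth theorem.

### What is new

We prove all five results of [1] listed above without citing any theorem of rigidity theory or semidefinite programming.

- Theorem A follows from an explicit equivalent framework whose points are affinely independent (§2).
- Theorem B follows from a closed formula for the stress and the single identity (3) (§3).
- The general case follows from the same two lemmas and Pythagoras' theorem (§4). This also gives the maximum dimension and the set of forced distances, which are not stated in [1].

Several ingredients have earlier sources. Equation (1) goes back to Bolker and Roth [3]. The motion in §2 is a finite version of Whiteley's infinitesimal quadric flex [9]. Restoring lengths with extra coordinates is a standard device, used for example in the proof of a lemma of Tsirelson in [6, Lemma 3.2]. The use of an energy is Connelly's idea [4]. Our stress is the one in [1] with the decompositions multiplied out, and the idea of iterating a linear program after projection is also from [1].

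## 2. Separation gives a flex

Say that a family $(b_v)$ *matches* $(a_v)$ if
$$|b_v|=|a_v|\quad\text{and}\quad\langle b_p,b_q\rangle=\langle a_p,a_q\rangle\qquad\text{for all }v,p,q.$$
In that case $|b_p-b_q|=|a_p-a_q|$.

**Lemma 1.** *Every separated family is matched by a linearly independent family.*

*Proof.* Let $A$ separate $(a_v)$, and put
$$c_p=e^{-tA}a_p,\qquad c_q=e^{tA}a_q .$$
Since $A$ is symmetric, $\langle c_p,c_q\rangle=\langle a_p,a_q\rangle$. At $t=0$, the derivatives of $|c_p|^2$ and $|c_q|^2$ are $-2a_p^TAa_p$ and $2a_q^TAa_q$, which are negative. So we can fix a small $t>0$ with $|c_v|<|a_v|$ for all $v$.

Now give each vertex its own new coordinate. With orthonormal vectors $e_v$, put
$$b_v=(c_v,\ s_ve_v),\qquad s_v=\sqrt{|a_v|^2-|c_v|^2}>0 .$$
These vectors are linearly independent and match $(a_v)$. ∎

**Proof of Theorem A.** Apply Lemma 1 to $(\hat x_v)$. The resulting framework $b$ is equivalent to $x$, and $\dim b=|V|-1>\dim x$. ∎

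**Remark.** Let $u\ne v$ lie in the same part. Replacing $e_u$ by $e_v$ in the definition of $b_u$ gives a second matching family, in which $|b_u-b_v|^2$ is smaller by $2s_us_v>0$.

## 3. Balance gives rigidity

**Lemma 2.** *Suppose $(a_v)$ has a balance $w$ with all weights positive. Then the $a_p$ and the $a_q$ span the same space $L$. Moreover, there are numbers $\omega_{pq}$ with*
$$\sum_q\omega_{pq}a_q=w_pa_p,\qquad\sum_p\omega_{pq}a_p=w_qa_q, \tag{2}$$
*such that, for vectors $z_v$ in any Euclidean space,*
$$E(z):=\sum_v w_v|z_v|^2-2\sum_{p,q}\omega_{pq}\langle z_p,z_q\rangle\ \ge\ 0.$$
*Equality holds if and only if there is a linear map $T$ on $L$ with $z_v=Ta_v$ for all $v$.*

*Proof.* Let $S$ be the common value of the two sides of (1). For every vector $h$,
$$h^TSh=\sum_pw_p\langle a_p,h\rangle^2=\sum_qw_q\langle a_q,h\rangle^2.$$
So the two parts have the same orthogonal complement, and hence the same span $L$. Work inside $L$, where $S$ is invertible, and put
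$$\omega_{pq}=w_pw_q\,a_p^TS^{-1}a_q .$$
Then (2) is immediate from (1).

Given $z$, put $T=\big(\sum_qw_qz_qa_q^T\big)S^{-1}$. Then $w_pTa_p=\sum_q\omega_{pq}z_q$. Also, each of the three sums
$$\sum_pw_p|Ta_p|^2,\qquad\sum_qw_q|Ta_q|^2,\qquad\sum_qw_q\langle z_q,Ta_q\rangle$$
equals $\operatorname{tr}(TST^T)$. Expanding the squares, in which these sums occur with coefficients $1,1,-2$, gives
$$\sum_v w_v\,|z_v-Ta_v|^2=E(z). \tag{3}$$
Thus $E(z)\ge0$, and equality forces $z_v=Ta_v$. Conversely, if $z_v=Ma_v$ with $M$ linear, then $T=MSS^{-1}=M$, so $E(z)=0$. ∎

**Proof of Theorem B.** The hypothesis says that $\sum_pw_pf(x_p)=\sum_qw_qf(x_q)$ for every polynomial $f$ of degree at most two. It is therefore unchanged when we pass to the affine hull, and we may assume that $x$ affinely spans $\mathbb R^d$. Apply Lemma 2 to $a_v=\hat x_v$. It shows that each part affinely spans $\mathbb R^d$.

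The last coordinates in (2) read $\sum_q\omega_{pq}=w_p$ and $\sum_p\omega_{pq}=w_q$. Hence (2) gives (S1), and
$$E(z)=\sum_{p,q}\omega_{pq}|z_p-z_q|^2. \tag{4}$$
For scalar $z$, Lemma 2 says that this form is nonnegative and vanishes exactly when $z_v$ is an affine function of $x_v$. These $z$ form a space of dimension $d+1$, which proves (S2).

For (S3), suppose $B$ is symmetric and $g_{pq}:=(x_p-x_q)^TB(x_p-x_q)=0$ for all $p,q$. Then
$$0=g_{pq'}+g_{p'q}-g_{pq}-g_{p'q'}=2(x_p-x_{p'})^TB(x_q-x_{q'}).$$
The differences within each part span $\mathbb R^d$, so $B=0$.

Finally, let $y$ be equivalent to $x$. By (4), $E(y)=E(x)=0$, so $y_v=Mx_v+c$ for some matrix $M$ and vector $c$. Since edge lengths are preserved, (S3) applied to $B=M^TM-I$ gives $M^TM=I$. Hence $y$ is congruent to $x$. ∎

## 4. Arbitrary frameworks

Let $F$ be an affine subspace of $\mathbb R^d$, possibly empty, with $\dim\emptyset=-1$. Associate with it
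$$U=\{v:x_v\notin F\},\qquad a_v=\begin{cases}\hat x_v&\text{if }F=\emptyset,\\ x_v-\pi_F(x_v)&\text{otherwise,}\end{cases}$$
where $\pi_F$ is orthogonal projection onto $F$.

> **Procedure.** Start with $F=\emptyset$. While $(a_v)_{v\in U}$ has a balance $w$, replace $F$ by the affine hull of $F\cup\{x_v:w_v>0\}$.

Any balance may be chosen. Each replacement increases $\dim F$, so there are at most $d+1$ of them.

**Theorem C.** *Let $F$ and $U$ have their final values.*

1. *The largest dimension of a framework equivalent to $x$ is $\dim F+|U|$.*
2. *The distance between two distinct vertices varies among the frameworks equivalent to $x$ if and only if both lie in $U\cap P$ or both lie in $U\cap Q$.*

*Hence $x$ is dimensionally rigid if and only if $\dim x=\dim F+|U|$. It is universally rigid if and only if each part has at most one vertex off $F$. For rational $x$, both properties can be decided in polynomial time.*

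*Proof.* Say that $C\subseteq V$ *pins* a nonempty affine subspace $F$ if the points of each of the two parts of $C$ have affine hull $F$, and every framework equivalent to $x$ is congruent to $x$ on $C$.

*Step 1: equivalent frameworks when $F$ is pinned.* Let $C$ pin $F$. Put the origin in $F$ and write $x_v=f_v+a_v$, with $f_v\in F$ and $a_v\perp F$. Let $y$ be equivalent to $x$. After an isometry, $y$ lies in a Euclidean space containing $\mathbb R^d$ and agrees with $x$ on $C$.

For each $v$, the affine function
$$f\longmapsto|y_v-f|^2-|x_v-f|^2=|y_v|^2-|x_v|^2-2\langle y_v-x_v,f\rangle$$
vanishes at the neighbours of $v$ in $C$, and so on all of $F$. Thus $|y_v|=|x_v|$ and $y_v-x_v\perp F$. So $y_v=f_v+b_v$ with $b_v\perp F$, and Pythagoras' theorem gives $|b_v|=|a_v|$ and $|b_p-b_q|=|a_p-a_q|$. In short,
$$y_v=(f_v,b_v),\qquad\text{where }b\text{ matches }a. \tag{5}$$
In particular, $b_v=0$ for $v\notin U$. Conversely, every framework of the form (5) is equivalent to $x$.

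*Step 2: every nonempty $F$ in the procedure is pinned.* The first one is pinned by the support of the first balance, by Theorem B applied to that support.

Now suppose that $C$ pins $F$, and let $W$ be the support of the next balance. Apply Lemma 2 to $(a_v)_{v\in W}$. Its two parts span the same space $L$. Hence the next subspace is $F+L$, and it is the affine hull of each part of $C\cup W$.

Take any equivalent $y$, in the form (5). Since $b$ matches $a$, we have $E(b)=E(a)=0$. So $b_v=Ta_v$ on $W$, for a linear map $T$ on $L$. We have $\langle Ta_p,Ta_q\rangle=\langle a_p,a_q\rangle$ for $p,q\in W$, and each part spans $L$, so $T$ is an isometry. Also $b_v=0=Ta_v$ on $C$. Therefore $y$ is congruent to $x$ on $C\cup W$, and this set pins $F+L$.

*Step 3: the final $F$.* By (5), every equivalent framework has dimension at most $\dim F+|U|$ and preserves every distance involving a vertex outside $U$. Both statements are trivial if $F=\emptyset$. Distances between the two parts are preserved by definition.

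Since the procedure has stopped, $(a_v)_{v\in U}$ is separated. Take $(b_v)_{v\in U}$ from Lemma 1 and put $b_v=0$ for $v\notin U$. Define $y$ by (5), or by $y=b$ if $F=\emptyset$. Then $y$ is equivalent to $x$, and linear independence gives $\dim y=\dim F+|U|$. By the Remark in §2, the distance between any two distinct vertices of $U$ in the same part can be changed. This proves assertions 1 and 2.

*Running time.* Each $F$ is the affine hull of some input points. So the vectors $a_v$ are computed directly from the input by rational linear algebra, and their bit size is polynomial in that of the input. Finding a balance is the linear feasibility problem given by (1), $w\ge0$ and $\sum_v w_v=1$. This is solvable in polynomial time [8], and at most $d+1$ such problems arise with $U\neq\emptyset$. ∎

## 5. The general position converses

For completeness we deduce the two corollaries, essentially as in [1].

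**Corollary** ([1, Corollaries 4.6 and 4.8]). *Let $V'\subseteq V$, and suppose that $(\hat x_v)_{v\in V'}$ is not separated. Put $D=(d+1)(d+2)/2$.*

*(a) If any $d+1$ or fewer of the points $x_v$, $v\in V'$, are affinely independent, then $x$ is universally rigid.*

*(b) If any $D$ or fewer of the matrices $\hat x_v\hat x_v^T$, $v\in V'$, are affinely independent, then $x$ is super stable and $|V|\ge D+1$.*

*In both cases each part affinely spans $\mathbb R^d$.*

*Proof.* Take a balance $w$ on $V'$, extend it by zero, and let $W$ be its support.

(a) By Theorem B, the two parts of $W$ have a common affine hull $F$, of dimension $k\ge0$. So $|W|\ge2k+2\ge k+2$. Any $k+2$ points of $F$ are affinely dependent, so the hypothesis forces $k=d$. The procedure started with $w$ therefore ends with $U=\emptyset$, and Theorem C applies.

(b) Put $M_p=\hat x_p\hat x_p^T$ and $M_q=-\hat x_q\hat x_q^T$. The matrices $\hat x_v\hat x_v^T$ have corner entry $1$, so for them affine and linear independence coincide. The relation $\sum_v w_vM_v=0$ therefore forces $|W|\ge D+1$. Any $D$ of the $M_v$ with $v\in W$ then form a basis of the symmetric matrices. In particular, $x$ affinely spans $\mathbb R^d$.

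Write $\sum_{v\in V}M_v=\sum_{v\in V}\gamma_vM_v$ with $\gamma$ supported on $W$. For large $K$, the weights $1-\gamma_v+Kw_v$ are all positive and form a balance. Theorem B completes the proof. ∎

## References

1. R. Connelly and S. J. Gortler, *Universal rigidity of complete bipartite graphs*, Discrete Comput. Geom. 57 (2017), 281–304. arXiv:1502.02278.
2. A. Y. Alfakih, *On bar frameworks, stress matrices and semidefinite programming*, Math. Program. 129 (2011), 113–128.
3. E. D. Bolker and B. Roth, *When is a bipartite graph a rigid framework?*, Pacific J. Math. 90 (1980), 27–44.
4. R. Connelly, *Rigidity and energy*, Invent. Math. 66 (1982), 11–33.
5. R. Connelly, S. J. Gortler and L. Theran, *Global rigidity of complete bipartite graphs*, arXiv:2105.01389.
6. S. Gribling, D. de Laat and M. Laurent, *Matrices with high completely positive semidefinite rank*, arXiv:1605.00988.
7. T. Jordán and V.-H. Nguyen, *On universally rigid frameworks on the line*, Contrib. Discrete Math. 10 (2015), no. 2.
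8. A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.
9. W. Whiteley, *Infinitesimal motions of a bipartite framework*, Pacific J. Math. 110 (1984), 233–255.
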